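\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\def\mc{\mathcal}
\def\down{{\downarrow}}
\def\up{{\uparrow}}
\def\inc{\mathcal{I}(\mathcal{P})}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{\LARGE \bf $\mc{H}_\infty$-Optimal Decentralized Control over Posets:\\
A State-Space Solution for Forests, and Only for Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the posets over which $\mc{H}_\infty$-optimal decentralized
control has a finite-dimensional state-space solution, and we construct that
solution. With state feedback these posets are exactly the forests. On a
forest, a performance level is achievable if and only if standard Riccati
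inequalities, one per subsystem, have solutions whose M\"obius transform is
positive definite. The controller is explicit and obeys the degree bound known
for the $\mc{H}_2$ problem. A second construction solves the output-feedback
problem on forests whose branching signals are measured, and contains the known
solution for chains. On every other poset there is no a priori bound on the
controller degree, and no finite system of linear matrix inequalities or
Riccati equations characterizes the optimal cost. There, one semidefinite
program still gives a state-feedback controller whose cost exceeds the optimum
by a factor of at most the square root of the width of the poset.
\end{abstract}

\section{Introduction}\label{sec:1}
When a plant and its controller are causal with respect to the same partially
ordered set (poset), optimal controller design is convex in the Youla parameter
\cite{RL}. The convex problem is infinite-dimensional, so this fact gives
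neither a finite test for achievable performance nor a bound on the degree of
the controller. For the $\mc{H}_2$ norm with state feedback, Shah and Parrilo
\cite{SP} obtained both, for every poset.

Robust design calls for the $\mc{H}_\infty$ norm, which lacks the column-wise
separability on which \cite{SP} rests. Scherer \cite{Scherer} solved the
$\mc{H}_\infty$ problem for chains by linear matrix inequalities (LMIs), and
pointed to general posets as the next problem. In this paper we find the exact
range of posets for which such a solution exists. The main contributions are
the following.
\begin{itemize}
\item For every poset, and every choice of the subsystems that measure their
own state, we decide whether a finite-dimensional solution exists
(Theorem~\ref{thm:class}). An exact LMI test, an a priori degree bound, and a
semialgebraic optimal cost are all equivalent to one order-theoretic condition.
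\item We solve the state-feedback problem on every forest, with an explicit
controller that obeys the degree bound of \cite{SP}
(Theorem~\ref{thm:forest}). The same inequalities solve the minimum-entropy
problem (Corollary~\ref{cor:entropy}).
\item On an arbitrary poset we obtain a controller with the same degree bound
and a guaranteed approximation factor (Theorem~\ref{thm:general}).
\item We solve the output-feedback problem on forests with measured branching
(Theorem~\ref{thm:output}). Scherer's theorem is the case of a single branch.
\item We exhibit a two-player plant with integer coefficients whose optimal
cost is transcendental (Theorem~\ref{thm:trans}).
\end{itemize}

\subsection{Related Work}
State-space $\mc{H}_2$ solutions are given in \cite{SP,SL} for state feedback
and in \cite{LL} for two nested players with output feedback. The role of
M\"obius inversion in the $\mc{H}_2$ controller is explained in \cite{SParch}.
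Our state-feedback controller uses the realization of \cite{SP}, with a
block-triangular matrix in place of the block-diagonal one found there.

For the $\mc{H}_\infty$ norm, the general method is to restrict the Youla
parameter to subspaces of growing dimension \cite{QSVK}. Finite-dimensional
solutions are known for chains \cite{Scherer}, for delay patterns induced by
strongly connected graphs and nested combinations of these \cite{Matni,RS}, and
for special plants such as those with a symmetric Hurwitz state matrix
\cite{LR}. Lessard \cite{Lessard} characterized the minimum-entropy controller
for two nested players by coupled Riccati equations. The closest work on the
constructive side is \cite{Scherer}. On a chain our conditions reduce to the
ones given there, and we borrow from that paper the change of variables
\eqref{eq:mixed} and the idea of designing one block column at a time. The new
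step is to show that the certificates of parallel branches can be decoupled
without loss (Lemmas~\ref{lem:super} and \ref{lem:dom}).

On the negative side, Megretski \cite{Meg} used a conformal mapping technique
of Tannenbaum \cite{Tann} to build a diagonal model matching problem whose
optimizer is not rational. Its optimal cost is $\sqrt2$, and an irrational
optimizer does not by itself exclude a finite test for the optimal cost. Our
obstruction is Megretski's example with a free parameter. What we add is that
its cost is not semialgebraic, that it takes transcendental values, and that
the example arises, directly or as a limit, in every structure that our
classification does not declare solvable.

Section~\ref{sec:2} sets up the problem and Section~\ref{sec:3} describes the
approach. The results are stated in Section~\ref{sec:4}, discussed in
Section~\ref{sec:5}, and proved in Section~\ref{sec:6}.

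\section{Preliminaries}\label{sec:2}
\subsection{Posets}
We follow the conventions of \cite{SP}. Let $\mc{P}=(P,\preceq)$ be a poset
with $p$ elements. The \emph{downstream} and \emph{upstream} sets of $j$ are
$\down j=\{k: j\preceq k\}$ and $\up j=\{i:i\preceq j\}$. Removing $j$ from
them gives $\down\down j$ and $\up\up j$. The \emph{incidence algebra} $\inc$
consists of the block matrices, constant or rational, whose $(k,j)$ block
vanishes unless $j\preceq k$. It is closed under sums, products and inverses.
A \emph{child} of $j$ is a minimal element of $\down\down j$.

\begin{definition}
A set $J\subseteq P$ is \emph{separated} if incomparable elements of $J$ have
disjoint downstream sets in $P$. The poset is a \emph{forest} if $P$ itself is
separated, or equivalently if every $\up j$ is a chain. We write
$\kappa(\mc{P})$ for the least $\kappa$ such that $P$ can be partitioned into
separated sets with every $\up k$ meeting at most $\kappa$ of them.
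\end{definition}

In a forest, paths of influence may split but never merge. The minimal elements
are called \emph{roots}, every other element has one parent, and
$\down\down j$ is the disjoint union of the sets $\down c$ over the children
$c$ of $j$. A separated set is a forest in the induced order. We have
$\kappa(\mc{P})=1$ exactly for forests. Chains are separated, so by Dilworth's
theorem $\kappa(\mc{P})$ is at most the \emph{width} of $\mc{P}$, the largest
size of an antichain.

\subsection{Control Theoretic Preliminaries}
We consider real continuous-time plants
\begin{equation}\label{eq:plant}
\dot x=Ax+Fw+Bu,\qquad z=Cx+Hw+Du,\qquad y=Mx+Nw .
\end{equation}
Each of the five signals is partitioned into blocks indexed by $P$, and blocks
of size zero are allowed. The plant is \emph{poset-causal} if all eight
matrices lie in $\inc$. We assume this throughout.

An arbitrary cost, as in \cite{SP}, is modeled by adjoining one element,
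downstream of all others, that carries $z$ and nothing else. On a chain,
arbitrary performance channels are obtained by assigning $w$ to the first
element and $z$ to the last.

\begin{definition}
Subsystem $j$ is \emph{state-measured} if $y_j=x_j$ and $w_j$ enters
\eqref{eq:plant} only through $\dot x_j$. A \emph{state-feedback plant} is one
whose subsystems are all state-measured, so that $M=I$, $N=0$, $H=0$ and $F$ is
block diagonal.
\end{definition}

\subsection{Problem Statement}
A controller $u=Ky$ is \emph{admissible} if $K$ is real, rational, proper,
internally stabilizing, and lies in $\inc$. Let $T_{zw}$ be the closed-loop map
from $w$ to $z$, and let
\[
\gamma^*=\inf\{\|T_{zw}\|_\infty : K\text{ admissible}\}.
\]
Given $\gamma>0$, the problem is to decide whether $\gamma>\gamma^*$ and, if
so, to construct an admissible controller with $\|T_{zw}\|_\infty<\gamma$. We
say that such a controller \emph{achieves} $\gamma$.

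\subsection{Notation}
The symbols $<$ and $\le$ denote the definite and semidefinite orders, and
$\He X=X+X^T$. For $J\subseteq P$, $x_J$ is the corresponding subvector, $n(J)$
is its dimension, and $n=n(P)$. The matrix $F_J$ is $F$ with the block columns
outside $J$ set to zero. A matrix is \emph{supported on} $\down k\times\down j$
if its other blocks vanish, and we identify it with the corresponding
submatrix. We write $Y>_j0$ if $Y$ is symmetric, supported on
$\down j\times\down j$, and positive definite there, and $Y<_j0$ if $-Y>_j0$.
Sums $\sum_c$ and direct sums $\bigoplus_c$ run over the children of the
element $j$ under discussion. Finally,
\[
\Ric_J(Y,U)=\He(AY+BU)+F_JF_J^T+\gamma^{-2}(CY+DU)^T(CY+DU).
\]
An upper bound on this expression is an LMI in $(Y,U,\gamma^2)$ by a Schur
complement.

\section{Solution Strategy}\label{sec:3}
\subsection{Reparametrization}
For state feedback we use the lifted state $\chi=(\chi_j)_{j\in P}$ of
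\cite{SP}, where $\chi_j$ is a state vector supported on $\down j$. Put
$R\chi=\sum_j\chi_j$. Let $\Pi_1$ place $x_j$ in the $j$th block of $\chi_j$
for each $j$, and let $\Pi_2$ be the inclusion of the remaining coordinates.
With $\chi$ partitioned into the $\chi_j$, these three matrices lie in $\inc$,
and $R\Pi_1=I$.

\begin{lemma}\label{lem:ctrl}
Consider a state-feedback plant, and let $\mathbf A,\mathbf K\in\inc$ satisfy
$R\mathbf A=AR+B\mathbf K$. The controller
\begin{equation}\label{eq:ctrl}
\chi=\Pi_1(x-R\Pi_2\xi)+\Pi_2\xi,\qquad
\dot\xi=\Pi_2^T\mathbf A\chi,\qquad u=\mathbf K\chi
\end{equation}
lies in $\inc$ and has $\sum_jn(\down\down j)$ states. In the coordinates
$\chi$ the closed loop is $\dot\chi=\mathbf A\chi+\Pi_1Fw$,
$z=(CR+D\mathbf K)\chi$.
\end{lemma}
\begin{proof}
All matrices in \eqref{eq:ctrl} lie in $\inc$. We have $R\chi=x$ and
$\Pi_2^T\chi=\xi$, so $(x,\xi)\mapsto\chi$ is a bijection. Multiplying the
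claimed equation by $R$ and by $\Pi_2^T$ gives the equations of the plant and
of the controller.
\end{proof}

\subsection{What Remains of Separability}
On the fork $1\prec2$, $1\prec3$, the closed loop has the form
\[
T_{zw}=\begin{bmatrix}T_{11}&0&0\\T_{21}&T_{22}&0\\T_{31}&0&T_{33}\end{bmatrix}.
\]
Its $\mc{H}_\infty$ norm does not split over columns. However, each set of
columns has a bounded real Riccati solution. This solution grows with the set,
and it is additive over sets that occupy disjoint rows, such as columns 2 and
3. Projecting these solutions onto the plant state gives conditions in which
the controller no longer appears. We will show that they are also sufficient.

If two incomparable subsystems affect the same output, they must instead share
a budget at every frequency. The best way to share it can involve a conformal
map that is not algebraic. This is the source of the negative results.

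\subsection{Standard Tools}
We use the following facts.
\begin{itemize}
\item[(F1)] \emph{Bounded real lemma} \cite{GA,ZDG}. A system
$\dot\varphi=\mc A\varphi+\mc Bw$, $z=\mc C\varphi+\mc Dw$ has $\mc A$ Hurwitz
and norm less than $\gamma$ if and only if, for some $\mc X>0$, the form
\begin{equation}\label{eq:brl}
\Phi(\varphi,w,\zeta)=2\varphi^T\mc X\dot\varphi+2\zeta^Tz
-\gamma|w|^2-\gamma|\zeta|^2
\end{equation}
is negative definite. Here $\dot\varphi$ and $z$ stand for linear functions of
$(\varphi,w)$. For $\mc D=0$ it is equivalent that
$\He(\mc A\mc Y)+\mc B\mc B^T+\gamma^{-2}\mc Y\mc C^T\mc C\mc Y<0$ for some
$\mc Y>0$. In that case the corresponding equation has a solution $\mc Y\ge0$
with $\mc A+\gamma^{-2}\mc Y\mc C^T\mc C$ Hurwitz, called stabilizing.
\item[(F2)] \emph{Elimination and Finsler lemmas} \cite{GA}. Let $\Phi$ be a
quadratic form and $m,v$ linear maps on a finite-dimensional space. Some matrix
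$\Theta$ makes $\Phi+2v^T\Theta m$ negative definite if and only if $\Phi$ is
negative definite on $\ker m$ and on $\ker v$. Some scalar $\tau$ makes
$\Phi-\tau|m|^2$ negative definite if and only if $\Phi$ is negative definite
on $\ker m$.
\item[(F3)] \emph{Greatest solutions} \cite{Willems}, \cite[Ch.~13]{ZDG}. If
$\tilde R>0$ and $\He(X\tilde A)+X\tilde RX+\tilde Q\le0$ has a symmetric
solution, then its symmetric solutions have a greatest element.
\end{itemize}

\section{Main Results}\label{sec:4}
\subsection{Classification}
Fix $\mc{P}$ and a set $\mc S\subseteq P$. Consider the class of all
poset-causal plants in which the subsystems in $\mc S$ are state-measured.

\begin{theorem}[Classification]\label{thm:class}
The following are equivalent.
\begin{itemize}
\item[(a)] $\mc{P}$ is a forest, and $\down j$ is a chain for every
$j\notin\mc S$.
\item[(b)] For every choice of block sizes there is a finite system of LMIs,
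with coefficients polynomial in the plant data and $\gamma$, that is feasible
exactly when $\gamma>\gamma^*$.
\item[(c)] For every choice of block sizes there is a number $d$ such that, for
all plants in the class, every $\gamma>\gamma^*$ is achieved by a controller of
degree at most $d$.
\item[(d)] For every choice of block sizes, the set of pairs
$(\text{plant},\gamma)$ with $\gamma>\gamma^*$ is semialgebraic.
\end{itemize}
\end{theorem}

Failure of (d) excludes every test built from finitely many polynomial
equations and inequalities. This includes coupled Riccati equations, spectral
radius conditions, and bilinear or rank-constrained matrix inequalities.

\begin{cor}\label{cor:class}
Properties (b)--(d) hold
\begin{itemize}
\item[(i)] for state feedback, exactly when $\mc{P}$ is a forest;
\item[(ii)] for state feedback with arbitrary $C$ and $D$, exactly when
$\mc{P}$ is a chain;
\item[(iii)] for general output feedback, exactly when $\mc{P}$ is a disjoint
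union of chains.
\end{itemize}
The negative statements in (i) and (ii) persist under the assumptions of
\cite{SP} that $C^TD=0$, $D^TD>0$ and $F$ has full column rank.
\end{cor}

\subsection{Computation of the Controller: State Feedback}
In this subsection the plant is a state-feedback plant and every pair
$(A_{jj},B_{jj})$ is stabilizable. The latter is necessary for an admissible
controller to exist \cite[Theorem 1]{SP}.

\begin{theorem}[Forests]\label{thm:forest}
Let $\mc{P}$ be a forest. Then $\gamma>\gamma^*$ if and only if there are
matrices $Y_j=Y_j^T$ and $U_j$, supported on $\down j\times\down j$, such that
\begin{equation}\label{eq:forest}
\Omega_j:=\Ric_{\down j}(Y_j,U_j)<_j0,\qquad
W_j:=Y_j-\sum_cY_c>_j0\qquad(j\in P).
\end{equation}
Given a solution, put $L_j=U_j-\sum_cU_c$, $G_j=CW_j+DL_j$, and
\begin{equation}\label{eq:V}
V_{kj}=\begin{cases}
-\gamma^{-2}G_k^TG_j-\Omega_k&\text{if $k$ is a child of $j$},\\
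-\gamma^{-2}G_k^TG_j&\text{for all other }k\succ j,\\
AW_j+BL_j-\sum_{l\succ j}V_{lj}&\text{if }k=j,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Let $\mathbf W=\diag(W_j)$, $\mathbf V=[V_{kj}]$ and
$\mathbf L=[L_1\ \cdots\ L_p]$ act on the lifted state. Then the controller
\eqref{eq:ctrl} with $\mathbf A=\mathbf V\mathbf W^{-1}$ and
$\mathbf K=\mathbf L\mathbf W^{-1}$ achieves $\gamma$. Its degree is at most
$\sum_jn(\down\down j)$.
\end{theorem}

The first inequality in \eqref{eq:forest} is the centralized $\mc{H}_\infty$
condition for the subsystem $\down j$, so the subproblems are those of
\cite{SP}. Since $Y_j=\sum_{k\succeq j}W_k$, the family $(W_j)$ is the M\"obius
transform of $(Y_j)$. Its positivity is the only coupling between the
subproblems.

The entropy of a strictly proper $T$ with $\|T\|_\infty<\gamma$ is
\[
\mc E_\gamma(T)=-\frac{\gamma^2}{2\pi}\int_{-\infty}^{\infty}
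\log\det\bigl(I-\gamma^{-2}T(i\omega)^*T(i\omega)\bigr)\,d\omega .
\]
It tends to the squared $\mc{H}_2$ norm as $\gamma\to\infty$ \cite{MG}.

\begin{cor}[Minimum Entropy]\label{cor:entropy}
On a forest, the infimum of $\mc E_\gamma(T_{zw})$ over the controllers that
achieve $\gamma$ equals the infimum of $\sum_j\tr\Psi_j$ subject to
\eqref{eq:forest} and
$\left[\begin{smallmatrix}\Psi_j&G_j\\G_j^T&W_j\end{smallmatrix}\right]\ge0$.
For any feasible point, the controller of Theorem~\ref{thm:forest} has entropy
at most $\sum_j\tr\Psi_j$.
\end{cor}

\begin{theorem}[Arbitrary Posets]\label{thm:general}
For any poset, consider the following LMI in a block-diagonal $\mathbf W>0$ and
in $\mathbf V,\mathbf L\in\inc$, where $\mathbf G=CR\mathbf W+D\mathbf L$:
\begin{equation}\label{eq:general}
R\mathbf V=AR\mathbf W+B\mathbf L,\qquad
\He\mathbf V+\Pi_1FF^T\Pi_1^T+\gamma^{-2}\mathbf G^T\mathbf G<0 .
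\end{equation}
It is feasible whenever $\gamma>\sqrt{\kappa(\mc{P})}\,\gamma^*$. For any
solution, the controller \eqref{eq:ctrl} with
$\mathbf A=\mathbf V\mathbf W^{-1}$ and $\mathbf K=\mathbf L\mathbf W^{-1}$
achieves $\gamma$.
\end{theorem}

\subsection{Computation of the Controller: Output Feedback}
Let $\mc{P}$ be a forest, partitioned into \emph{segments}. A segment is a
sequence of elements, each a child of the one before.

\begin{definition}\label{def:branch}
The plant has \emph{measured branching} for this partition if the following
holds for the first element $t$ of every segment. Whenever $y_{\up\up t}=0$,
the total contribution of $x_{\up\up t}$ and $w_{\up\up t}$ to each of
$\dot x_{\down t}$, $z_{\down t}$ and $y_{\down t}$ is zero.
\end{definition}

Thus a side branch feels the upstream subsystems only through their
measurements and controls. Nothing is assumed within a segment. A chain, taken
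as one segment, always has measured branching. So does a state-feedback plant
on a forest, with singleton segments.

Form a forest $P^+$ by attaching a new child to the last element of each
segment. The new element belongs to that segment and carries no signals. For
$j\in P^+$, let $I_j^-$ be the set of elements that precede $j$ in its segment.
Let $I_j^+=\down j\subseteq P$ if $j\in P$, and $I_j^+=\emptyset$ if $j$ is
new. Put $I_j=I_j^-\cup I_j^+$. For $j\in P$, the set $I_j$ is the disjoint
union of the sets $I_c$ over the children of $j$ in $P^+$.

Let $A^j,F^j,\dots$ be the submatrices of the plant indexed by $I_j$. The
subscripts $-$ and $+$ select the blocks in $I_j^-$ and $I_j^+$. Given a
symmetric matrix $Z_j$ of size $n(I_j)$, put $x=Z_j\eta$ and
\[
\mc Q_j(\eta,w,\zeta)=2\eta^T(A^jx+F^jw)+2\zeta^T(C^jx+H^jw)
-\gamma|w|^2-\gamma|\zeta|^2 .
\]

\begin{theorem}[Output Feedback]\label{thm:output}
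Suppose the plant has measured branching. Then $\gamma>\gamma^*$ if and only if
there are matrices $Z_j>0$, $j\in P^+$, such that
\begin{align}
&\mc Q_j\text{ is negative definite on }
\{(M^jx+N^jw)_-=0,\ (B^{jT}\eta+D^{jT}\zeta)_+=0\}&&(j\in P^+),\label{eq:Q}\\
&Z_j>\textstyle\bigoplus_cZ_c,\quad\text{with children taken in }P^+
&&(j\in P).\label{eq:couple}
\end{align}
In that case a controller of degree at most $\sum_{j\in P}n(I_j)\le pn$
achieves $\gamma$. The conditions are LMIs in the variables $\hat X_j>0$,
$\hat Y_j>0$, $\hat Z_j$ obtained by rewriting the relation $x=Z_j\eta$ as
\begin{equation}\label{eq:mixed}
\eta_-=\hat X_jx_-+\hat Z_j^T\eta_+,\qquad x_+=-\hat Z_jx_-+\hat Y_j\eta_+ .
\end{equation}
\end{theorem}

The proof builds the controller from the leaves to the roots, with one
application of the elimination lemma per subsystem.

\subsection{A Transcendental Optimal Cost}
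\begin{theorem}\label{thm:trans}
There is a stable plant with integer coefficients, eight states and $H\ne0$,
controlled by two players who each measure their own state, for which
\[
\gamma^*=\sec\theta\approx1.859,\qquad\text{where }\
\theta\tan\theta=\pi/2,\quad 0<\theta<\pi/2 .
\]
This number is transcendental. The least degree of a controller that achieves
$\gamma$ tends to infinity as $\gamma$ decreases to $\gamma^*$.
\end{theorem}

\section{Discussion and Examples}\label{sec:5}
\subsection{The Nested Case}
On a chain taken as one segment, $I_j=P$ for all $j$, and \eqref{eq:couple}
reads $Z_1>Z_2>\dots>Z_{p+1}$. Theorem~\ref{thm:output} then gives the $p+1$
inequalities, the $p$ coupling conditions and the degree bound $pn$ of
\cite{Scherer}.

\subsection{A Fork}
A forest cannot in general be solved by completing it to a chain. Consider the
fork $1\prec2$, $1\prec3$ with $b(s)=(1-s)/(1+s)$ and
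\[
z_2=w_1+bu_2,\qquad z_3=w_1+bw_3,\qquad y_1=w_1,\qquad y_3=w_3 .
\]
Take $\dot x_2=-x_2+u_2$ and $\dot x_3=-x_3+w_3$, so that $bu_2=2x_2-u_2$ and
$bw_3=2x_3-w_3$. Use singleton segments. At the new elements \eqref{eq:Q} holds
for all small $Z_j$. At the others, completing squares turns \eqref{eq:Q} into
\[
2Z_2<\gamma,\qquad \gamma^{-1}<2Z_3<\gamma,\qquad
\gamma^{-1}<2(Z_1)_{33},\qquad
2Z_1+\gamma^{-1}\begin{bmatrix}1&1\\1&1\end{bmatrix}<\gamma I,
\]
where $Z_1$ is indexed by $\{2,3\}$. These have positive definite solutions for
every $\gamma>\sqrt2$. With the coupling $Z_1>\diag(Z_2,Z_3)$ they are feasible
exactly when
$\left[\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right]<\gamma^2I$. Hence
$\gamma^*=(1+\sqrt5)/2$.

This can be checked directly. The closed loop is
$\left[\begin{smallmatrix}1+bq&0\\1&b\end{smallmatrix}\right]$ with $q$ stable.
Dividing the second column by the all-pass factor $b$ and evaluating at $s=1$
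gives the lower bound $(1+\sqrt5)/2$, and $q=0$ attains it. If the link
$3\prec2$ is added, then $u_2=-y_3$ lowers the cost to $\sqrt2$, although
subsystems 2 and 3 do not interact.

\subsection{Discussion Regarding Complexity and Degree Bounds}
For subsystems of bounded size, \eqref{eq:forest} has $O(\sum_j|\down j|^2)$
scalar unknowns. On a balanced binary tree this is $O(p^2)$, the same order as
for the centralized LMI, and the controller has degree $O(p\log p)$.

The negative half of Theorem~\ref{thm:class} concerns classes of plants. It
does not prevent particular plants on other posets from having simple
solutions. We do not claim that the factor $\sqrt{\kappa(\mc{P})}$ is the best
possible for controllers of the stated degree.

\section{Proofs of the Main Results}\label{sec:6}
\subsection{State Feedback}
In the next two lemmas $J$ is a separated set, $J_j=J\cap\down j$, and children
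and parents are taken in the forest $J$.

\begin{lemma}\label{lem:super}
If some controller achieves $\gamma$, then there are $Y_j=Y_j^T$ and $U_j$,
$j\in J$, supported on $\down j\times\down j$, with $\Ric_{J_j}(Y_j,U_j)=0$ and
$Y_j\ge\sum_cY_c$.
\end{lemma}
\begin{proof}
Write the closed loop as $\dot\varphi=\mc A\varphi+\mc Bw$, with
$x=\mc C_x\varphi$, $u=\mc C_u\varphi$ and $z=\mc C\varphi$. Then
\begin{equation}\label{eq:inter}
\mc C_x\mc A=A\mc C_x+B\mc C_u,\qquad \mc C_x\mc B=F,\qquad
\mc C=C\mc C_x+D\mc C_u .
\end{equation}
The maps from $w$ to $x$, $u$ and $z$ lie in $\inc$. For $S\subseteq P$, let
$\mc B_S$ be $\mc B$ with the block columns outside $S$ set to zero. Deleting
columns does not increase the norm, so by (F1) the equation
\begin{equation}\label{eq:are}
\He(\mc A\mc Y_S)+\mc B_S\mc B_S^T+\gamma^{-2}\mc Y_S\mc C^T\mc C\mc Y_S=0
\end{equation}
has a stabilizing solution $\mc Y_S\ge0$. Along
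$\dot\lambda=\mc A^T\lambda+\mc C^T\zeta$, $\lambda(0)=\eta$, we have
\[
-\tfrac{d}{dt}\lambda^T\mc Y_S\lambda=|\mc B_S^T\lambda|^2-\gamma^2|\zeta|^2
+\gamma^2|\zeta-\gamma^{-2}\mc C\mc Y_S\lambda|^2 .
\]
Therefore
\begin{equation}\label{eq:var}
\eta^T\mc Y_S\eta=\max_{\zeta\in L_2}\int_0^\infty
\bigl(|\mc B_S^T\lambda|^2-\gamma^2|\zeta|^2\bigr)dt .
\end{equation}

In particular $\mc Y_S$ increases with $S$. The map from $\zeta$ to
$\mc B^T\lambda$ is $T_{zw}^T$, so $\mc B_{J_c}^T\lambda$ depends on $\zeta$
only through $\zeta_{\down c}$. For the children $c$ of $j$ the sets $\down c$
are disjoint. The maximization for $S=\bigcup_cJ_c$ therefore splits, and
\begin{equation}\label{eq:add}
\mc Y_{J_j}\ge\mc Y_{\bigcup_cJ_c}=\sum_c\mc Y_{J_c}.
\end{equation}

Next let $\eta^T$ be a row of $\mc C_x$ or $\mc C_u$ in a block outside
$\down j$. Then $\eta^Te^{\mc At}\mc B_{J_j}=0$ for all $t$. So
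$\mc B_{J_j}^T\lambda$ is the zero-state response to $\zeta$, and the maximum
in \eqref{eq:var} is zero. Hence $\mc Y_{J_j}\eta=0$.

It follows that $Y_j=\mc C_x\mc Y_{J_j}\mc C_x^T$ and
$U_j=\mc C_u\mc Y_{J_j}\mc C_x^T$ are supported on $\down j\times\down j$. By
\eqref{eq:add}, $Y_j\ge\sum_cY_c$. Multiplying \eqref{eq:are} by $\mc C_x$ and
$\mc C_x^T$ and using \eqref{eq:inter} gives $\Ric_{J_j}(Y_j,U_j)=0$.
\end{proof}

\begin{lemma}\label{lem:assemble}
Let $Y_j=Y_j^T$ and $U_j$, $j\in J$, be supported on $\down j\times\down j$.
Put $\Omega_j=\Ric_{J_j}(Y_j,U_j)$, and define $W_j,L_j,G_j,V_{kj}$ as in
Theorem~\ref{thm:forest}, with all indices in $J$. Then $V_{kj}$ is supported
on $\down k\times\down j$ and $\sum_kV_{kj}=AW_j+BL_j$. Moreover, the matrices
\[
\Lambda_{kj}=V_{kj}+V_{jk}^T+\delta_{kj}F_{\{j\}}F_{\{j\}}^T
+\gamma^{-2}G_k^TG_j
\]
satisfy, for all vectors $\eta_j$,
\begin{equation}\label{eq:mobius}
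\sum_{k,j\in J}\eta_k^T\Lambda_{kj}\eta_j=
\sum_{j\in J}(\eta_j-\eta_{\pi(j)})^T\Omega_j(\eta_j-\eta_{\pi(j)}),
\end{equation}
where $\pi(j)$ is the parent of $j$, and $\eta_{\pi(j)}=0$ if $j$ is a root.
\end{lemma}
\begin{proof}
Matrices in $\inc$ map vectors supported on $\down j$ to vectors supported on
$\down j$. So $W_j,L_j,G_j,\Omega_j$ are supported on $\down j\times\down j$,
and the first two claims follow from \eqref{eq:V}.

If $k$ and $j$ are incomparable, then $G_k$ and $G_j$ occupy disjoint rows, so
$\Lambda_{kj}=0$. If $k\succ j$, then $\Lambda_{kj}=-\Omega_k$ when $k$ is a
child of $j$, and $\Lambda_{kj}=0$ otherwise. Since $Y_j=\sum_{k\in J_j}W_k$
and $U_j=\sum_{k\in J_j}L_k$, we have
$\sum_{k,l\in J_j}\Lambda_{kl}=\Omega_j$. Splitting $J_j$ into $\{j\}$ and the
sets $J_c$ turns this into
\[
\Lambda_{jj}+\sum_c\Omega_c-2\sum_c\Omega_c=\Omega_j .
\]
Thus $\Lambda_{jj}=\Omega_j+\sum_c\Omega_c$. These are the coefficients of the
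right side of \eqref{eq:mobius}.
\end{proof}

A \emph{weak solution} of \eqref{eq:forest} or \eqref{eq:general} is one in
which all inequalities, including $\mathbf W>0$, are relaxed to non-strict
ones.

\begin{lemma}\label{lem:strict}
Every weak solution of \eqref{eq:forest} or \eqref{eq:general} at a level
$\gamma_1<\gamma$ is a limit of solutions at level $\gamma$.
\end{lemma}
\begin{proof}
The restriction of $(A,B)$ to $\down j$ is stabilizable, since it is block
triangular with stabilizable diagonal blocks. Choose $W_j>_j0$ and $L_j$,
supported on $\down j\times\down j$, with
$\He(AW_j+BL_j)+F_{\{j\}}F_{\{j\}}^T<_j0$. For \eqref{eq:forest} take
$Y_j=\sum_{k\succeq j}W_k$ and $U_j=\sum_{k\succeq j}L_k$. For
\eqref{eq:general} take $\mathbf V=\diag(AW_j+BL_j)$. In both cases this is a
solution at some large level $\gamma_0$.

The map $(G,\gamma^2)\mapsto\gamma^{-2}G^TG$ is jointly convex in the
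semidefinite order. So the combination of the weak solution and this solution,
with weights $1-\delta$ and $\delta>0$, is a solution at every level whose
square is at least $(1-\delta)\gamma_1^2+\delta\gamma_0^2$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Given a solution, $\mathbf A$ and $\mathbf K$ lie in $\inc$ and
$R\mathbf A=AR+B\mathbf K$. By Lemma~\ref{lem:ctrl}, the inequality in
\eqref{eq:general} is the Riccati inequality of (F1) for the closed loop, with
$\mc Y=\mathbf W$. So the controller achieves $\gamma$.

Now write $\kappa=\kappa(\mc{P})$ and let
$\gamma^*<\gamma_1<\gamma/\sqrt\kappa$. Partition $P$ into separated sets $J$
as in the definition of $\kappa$. Apply Lemmas~\ref{lem:super} and
\ref{lem:assemble} to each $J$ at level $\gamma_1$, and set $V_{kj}=0$ when $k$
and $j$ lie in different sets. Then $\mathbf W\ge0$ and the equation in
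\eqref{eq:general} holds. For a lifted vector $\eta$, put
$g_J=\sum_{j\in J}G_j\eta_j$. All $\Omega_j$ vanish, so summing
\eqref{eq:mobius} over the sets $J$ gives
\[
\eta^T(\He\mathbf V+\Pi_1FF^T\Pi_1^T)\eta+\gamma_1^{-2}\sum_J|g_J|^2=0 .
\]
The $k$th block of $g_J$ vanishes unless $J$ meets $\up k$. By the
Cauchy--Schwarz inequality in each block,
$|\mathbf G\eta|^2=|\sum_Jg_J|^2\le\kappa\sum_J|g_J|^2$. We have therefore
found a weak solution at level $\sqrt\kappa\,\gamma_1<\gamma$, and
Lemma~\ref{lem:strict} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Necessity follows from Lemma~\ref{lem:super} with $J=P$, applied at a level
between $\gamma^*$ and $\gamma$, and from Lemma~\ref{lem:strict}.

Conversely, assume \eqref{eq:forest}. For a lifted vector $\eta$, the right
side of \eqref{eq:mobius} is nonpositive. It vanishes only if $\eta_j$ agrees
with $\eta_{\pi(j)}$ on $\down j$ for all $j$, which forces $\eta=0$ by
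induction from the roots. So $(\mathbf W,\mathbf V,\mathbf L)$ solves
\eqref{eq:general}, and Theorem~\ref{thm:general} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:entropy}]
In the notation of Lemma~\ref{lem:super}, the entropy of a stable closed loop
equals $\tr(\mc C\mc Y_P\mc C^T)$ \cite[Ch.~5]{MG}. For the controller of
Theorem~\ref{thm:forest}, $\mathbf W$ satisfies \eqref{eq:are} with $S=P$ as an
inequality. The completion of squares leading to \eqref{eq:var} then gives
$\mc Y_P\le\mathbf W$. So the entropy is at most
$\tr(\mathbf G\mathbf W^{-1}\mathbf G^T)\le\sum_j\tr\Psi_j$.

Conversely, take a controller with $\|T_{zw}\|_\infty<\gamma_1<\gamma$, and
apply Lemma~\ref{lem:super} with $J=P$ at level $\gamma_1$. The matrices
$\mc W_j=\mc Y_{\down j}-\sum_c\mc Y_{\down c}$ are positive semidefinite. They
sum to $\mc Y_P$, because the additivity in \eqref{eq:add} also applies to the
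roots. We have $W_j=\mc C_x\mc W_j\mc C_x^T$ and $G_j=\mc C\mc W_j\mc C_x^T$.
So $\Psi_j=\mc C\mc W_j\mc C^T$ satisfies the extra constraint, and
$\sum_j\tr\Psi_j=\mc E_{\gamma_1}(T_{zw})$. The convex combination of
Lemma~\ref{lem:strict}, applied also to the $\Psi_j$, gives feasible points
with objective arbitrarily close to this value. Finally let
$\gamma_1\to\gamma$.
\end{proof}

\subsection{Output Feedback}
Structured transfer matrices need not have structured realizations that are
stabilizable and detectable; see \cite{LKR}. On a forest there is no such
difficulty.

\begin{lemma}\label{lem:real}
On a forest, every proper rational $K\in\inc$ has a minimal realization with
$A_K,B_K,C_K,D_K\in\inc$.
\end{lemma}
\begin{proof}
Take any minimal realization. Let $\Xi_j$ be the subspace reachable from the
inputs $y_{\down j}$. It is $A_K$-invariant, it contains $\Xi_c$ for each child
$c$, and $C_K\Xi_j$ is supported on $\down j$. Suppose $\sum_a\xi_a=0$ with
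$\xi_a\in\Xi_a$, where $a$ runs over an antichain. For each $m$ the vectors
$C_KA_K^m\xi_a$ have disjoint supports and sum to zero. So they all vanish, and
$\xi_a=0$ by observability.

Thus the $\Xi_c$ are independent, and so are the subspaces of the roots. Let
the states of subsystem $j$ be a complement of $\bigoplus_c\Xi_c$ in $\Xi_j$.
By reachability these complements form a direct decomposition of the state
space, and $\Xi_j$ is the sum of those indexed by $\down j$. In this
decomposition all four matrices lie in $\inc$.
\end{proof}

Consider a system with state $\varphi$, input $w$, output $z$, and a linear
constraint on $(\varphi,w)$. Call $\mc X>0$ a \emph{certificate} if the form
$\Phi$ in \eqref{eq:brl} is negative definite on the subspace where the
constraint holds.

\begin{lemma}\label{lem:dom}
If $\bar{\mc X}$ is a certificate for a direct sum of constrained systems, then
the summands have certificates $\mc X_c$ with
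$\bigoplus_c\mc X_c>\bar{\mc X}$.
\end{lemma}
\begin{proof}
Write the constraints as $m_c(\varphi_c,w_c)=0$. By (F2),
$\Phi-\tau\sum_c|m_c|^2$ is negative definite for some $\tau$. Fix this $\tau$.
The part of the form that is quadratic in $(w,\zeta)$ is negative definite and
does not involve the certificate. Maximizing over $(w,\zeta)$ shows that a
symmetric $\mc X$ makes the form negative definite exactly when
\begin{equation}\label{eq:ari}
\He(\mc X\tilde A)+\mc X\tilde R\mc X+\tilde Q<0 ,
\end{equation}
where $\tilde A$, $\tilde R\ge0$ and $\tilde Q$ are fixed block-diagonal
matrices. For small $\epsilon>0$, the matrix $\bar{\mc X}$ satisfies
\[
\He(\mc X\tilde A)+\mc X(\tilde R+\epsilon I)\mc X+\tilde Q+\epsilon I\le0 .
\]
By (F3) this inequality has a greatest solution $\mc X_+\ge\bar{\mc X}$. Its
solution set is invariant under conjugation by each matrix
$\diag(\pm I,\dots,\pm I)$. So $\mc X_+$ is fixed by these conjugations, and is
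block diagonal. It satisfies \eqref{eq:ari}, and hence so does
$(1+\delta)\mc X_+>\bar{\mc X}$ for small $\delta>0$. The diagonal blocks of
this matrix are the required certificates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:output}]
A \emph{partial controller at} $j\in P^+$ is a state-space system from
$y_{I_j^+}$ to $u_{I_j^+}$ whose four matrices lie in the incidence algebra of
$I_j^+$. It is empty if $j$ is new. Its \emph{loop} is its interconnection with
the plant restricted to $I_j$, with $u_-=0$ and with the constraint $y_-=0$.
The state of the loop is $\varphi=(x,\xi)$. The \emph{plant block} of a
certificate $\mc X$ is the $(x,x)$ block of $\mc X^{-1}$.

At a root there is no constraint, and different trees do not interact. So by
(F1) and Lemma~\ref{lem:real}, $\gamma>\gamma^*$ exactly when every root has a
partial controller whose loop has a certificate. We use two observations.

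\emph{(O1)} Let $\mc X>0$ have plant block $Z_j$. Suppose
$\mc X\varphi=(\eta,0)$ and $(B^{jT}\eta+D^{jT}\zeta)_+=0$. Then $x=Z_j\eta$,
and the terms of $\Phi$ that contain $\dot\xi$ or $u$ vanish. Hence
$\Phi=\mc Q_j$, whatever the partial controller.

\emph{(O2)} Let $j\in P$, and take partial controllers at its children in
$P^+$. Connect them all to the plant restricted to $I_j$, with $u_i=0$ and with
the constraint $y_i=0$ for $i\in I_j^-\cup\{j\}$. Call the result $\Sigma_j$.
The only interactions between the sets $I_c$ run from $I_j^-\cup\{j\}$ to
$\down c$, where $c$ begins a segment. Extend $x$ and $w$ by zero outside
$I_j$. The constraint then gives $y_{\up\up c}=0$, so these interactions vanish
by Definition~\ref{def:branch}. The constraint itself is that of the child in
the segment of $j$. Thus $\Sigma_j$ has the same certificates as the direct sum
of the loops at the children.

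\emph{Necessity.} We proceed from the roots. Suppose a partial controller at
$j$ has a certificate $\mc X$, and define $Z_j$ to be its plant block. By (O1),
\eqref{eq:Q} holds.

If $j\in P$, write $\xi=(\bar\xi,\xi_j)$, where $\xi_j$ is the state assigned
to subsystem $j$. When $\xi_j=0$ and $y_j=0$, we have $\dot\xi_j=0$ and
$u_j=0$, and the remaining equations define partial controllers at the
children. So the principal submatrix $\bar{\mc X}$ of $\mc X$ on $(x,\bar\xi)$
is a certificate for $\Sigma_j$. By (O2) and Lemma~\ref{lem:dom}, the loops at
the children have certificates with $\bigoplus_c\mc X_c>\bar{\mc X}$. The
principal submatrix of $\mc X^{-1}$ on $(x,\bar\xi)$ is at least
$\bar{\mc X}^{-1}$, and $\bar{\mc X}^{-1}>\bigoplus_c\mc X_c^{-1}$. Taking
$(x,x)$ blocks gives \eqref{eq:couple}. Now continue with the $\mc X_c$.

\emph{Sufficiency.} We show, from the leaves, that each $j\in P^+$ has a
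partial controller with $\sum_{k\in I_j^+}n(I_k)$ states and a certificate with
plant block $Z_j$. If $j$ is new, $\mc X=Z_j^{-1}$ works by (O1) and
\eqref{eq:Q}.

Let $j\in P$, and suppose the claim holds at its children. By (O2),
$\bar{\mc X}=\bigoplus_c\mc X_c$ is a certificate for $\Sigma_j$, whose state
is $\bar\varphi=(x,\bar\xi)$. Put $W=Z_j-\bigoplus_cZ_c>0$, and let $E$ be the
inclusion $x\mapsto(x,0)$. Add a state $\xi_j$ of dimension $n(I_j)$, initially
with $\dot\xi_j=0$, and define $\mc X>0$ by
\[
\varphi^T\mc X\varphi=(\bar\varphi-E\xi_j)^T\bar{\mc X}(\bar\varphi-E\xi_j)
+\xi_j^TW^{-1}\xi_j .
\]
The $\bar\varphi$ block of $\mc X^{-1}$ is $\bar{\mc X}^{-1}+EWE^T$. So the
plant block of $\mc X$ is $Z_j$.

Let $m=(\xi_j,y_j)$, and add a term $\Theta m$ to $(u_{\down j},\dot\xi)$,
where $\xi=(\bar\xi,\xi_j)$. For every $\Theta$ this gives a partial controller
at $j$. On the subspace $y_-=0$ its form is $\Phi_0+2v^T\Theta m$, where
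$\Phi_0$ is the form for $\Theta=0$ and
\[
v=\bigl((B^{jT}\eta+D^{jT}\zeta)_+,\ \eta_\xi\bigr),\qquad
(\eta,\eta_\xi)=\mc X\varphi .
\]
On $\ker m$, $\Phi_0$ is the form of $\Sigma_j$ with the certificate
$\bar{\mc X}$, so it is negative definite. On $\ker v$ it is negative definite
by (O1) and \eqref{eq:Q}. By (F2), some $\Theta$ makes $\mc X$ a certificate.

\emph{Convexity.} In \eqref{eq:mixed} we have $\hat X_j=Z_{--}^{-1}$,
$\hat Z_j=-Z_{+-}Z_{--}^{-1}$ and $\hat Y_j=Z_{++}-Z_{+-}Z_{--}^{-1}Z_{-+}$, in
terms of the blocks of $Z_j$. This is a bijection from $\{Z_j>0\}$ onto
$\{\hat X_j>0,\ \hat Y_j>0,\ \hat Z_j\text{ arbitrary}\}$. Use $(x_-,\eta_+)$
as free coordinates on the graph $x=Z_j\eta$. The plant matrices have zero
$(-,+)$ blocks. So the constraints in \eqref{eq:Q} involve only
$(x_-,\eta_+,w,\zeta)$. The only term of $\mc Q_j$ that could be nonlinear in
the new variables is $2\eta_-^TA^j_{-+}x_+$, and it is zero. Hence
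\eqref{eq:Q} is an LMI.

By a Schur complement, \eqref{eq:couple} says that
\[
\eta^Tx+2\eta^Tx'+\eta'^Tx'
\]
is positive definite on $\{x=Z_j\eta,\ x'=(\bigoplus_cZ_c)\eta'\}$. The first
term equals $x_-^T\hat X_jx_-+\eta_+^T\hat Y_j\eta_+$, and the last is a sum of
similar terms. In each product $\eta_i^Tx_i'$ one factor is a free coordinate.
It is $\eta_i$ if $i\in I_j^+$. It is $x_i'$ if $i\in I_j^-$, because
$I_j^-\subseteq I_c^-$ for the child $c$ in the segment of $j$. Hence
\eqref{eq:couple} is an LMI as well.
\end{proof}

\subsection{The Obstruction}
Let $\sigma=1/(1+s)$ and $b=2\sigma-1=(1-s)/(1+s)$. For $r>0$ and
$\epsilon\ge0$, put $f_0=rb(1+b)$ and $\ell=1/(1+\epsilon s)$. We define a
plant with scalar disturbances $d_1,d_2$ and scalar controls $u_1,u_2$ by
\begin{equation}\label{eq:ex}
g_i=f_0d_i+b^2u_i,\qquad e_1=\ell(g_1+d_2),\qquad e_2=\ell(d_1+g_2).
\end{equation}
If $\epsilon=0$, take $x_i=(\sigma d_i,\sigma^2d_i,\sigma u_i,\sigma^2u_i)$ and
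$z=(e_1,e_2)$. Since $f_0=r(4\sigma^2-2\sigma)$ and
$b^2=1-4\sigma+4\sigma^2$, each $g_i$ is a linear combination of $x_i$ and
$u_i$. If $\epsilon>0$, append $\ell g_i$ and $\ell d_i$ to $x_i$, and take
$z=(\epsilon u_1,\epsilon u_2,e_1,e_2)$. In both cases the plant is stable, and
player $i$ measures $x_i$ and nothing else. Let $\gamma^*(r,\epsilon)$ be the
optimal cost. Define the increasing bijection $\rho:(1,\infty)\to(0,\infty)$ by
\[
\rho(\sec\theta)=\tfrac2\pi\,\theta\tan\theta,\qquad0<\theta<\pi/2 .
\]

\begin{lemma}\label{lem:lens}
$\gamma^*(r,0)=\lim_{\epsilon\downarrow0}\gamma^*(r,\epsilon)=\rho^{-1}(r)$.
\end{lemma}
\begin{proof}
We adapt the argument of \cite{Meg}. For $\gamma=\sec\theta$, the function
$h(\lambda)=\tan\theta\,\tan(\frac{2\theta}{\pi}\arctan\lambda)$ maps the unit
disc conformally onto the lens $\{f:|f+1|<\gamma,\ |f-1|<\gamma\}$
\cite[Lemma 1]{Meg}. It has real Taylor coefficients, $h(0)=0$ and
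$h'(0)=\rho(\gamma)$.

Any admissible controller gives $u_i=q_id_i$ with $q_i$ stable, rational and
strictly proper. Every such pair occurs, through the stable feedforward law
$u_i=(1+s)q_i\cdot(\sigma d_i)$. The closed loop satisfies
\[
e=\ell\begin{bmatrix}f_1&1\\1&f_2\end{bmatrix}d,\qquad f_i=f_0+b^2q_i .
\]

\emph{Lower bound.} Suppose the cost is less than $\gamma$, and put
$f=(f_1+f_2)/2$. Testing with the vectors $(1,\pm1)/\sqrt2$ gives
$|\ell\,(f\pm1)|\le\gamma$ on the right half-plane. As a function of
$\lambda=b(s)$ on the disc, $f$ satisfies $f(0)=0$ and $f'(0)=r$. Suppose this
holds for $\epsilon=0$, or along a sequence $\epsilon\to0$. In the latter case
pass to a limit by Montel's theorem. We obtain a holomorphic $f$ with $f(0)=0$,
$f'(0)=r$ and $|f\pm1|\le\gamma$. It is not constant, so these inequalities are
strict and $\gamma>1$. The Schwarz lemma for $h^{-1}\circ f$ gives
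$r\le\rho(\gamma)$.

\emph{Upper bound.} Suppose $a=r/\rho(\gamma)<1$. Choose $\delta>0$ with
$a(1+\delta)<1$, and put $\psi=a(1+\delta)b/(1+\delta s)$. A Taylor polynomial
$\tilde h$ of $h$ of high enough degree maps the closed disc of radius
$a(1+\delta)$ into the lens. Then $f=\tilde h\circ\psi$ is real, rational,
stable and strictly proper, and $f=rb+O(b^2)$ near $s=1$. So $q=(f-f_0)/b^2$ is
stable and strictly proper. Take $q_1=q_2=q$. The matrix
$\left[\begin{smallmatrix}f&1\\1&f\end{smallmatrix}\right]$ has singular values
$|f\pm1|<\gamma$. Hence $\gamma^*(r,\epsilon)\le\gamma+\epsilon\|q\|_\infty$
for all $\epsilon\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
\emph{(a) implies (b) and (c).} The elements $j$ for which $\down j$ is not a
chain form a subset of $\mc S$ that is closed under moving upstream. The
remaining elements form disjoint chains $\down t$. Take these chains as
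segments, and make all other segments singletons. Every element strictly
upstream of the start of a segment is then state-measured, so the plant has
measured branching. Theorem~\ref{thm:output} gives (c). It also gives (b), once
the subspace constraints in \eqref{eq:Q} are removed by (F2), with $\tau$ as an
additional unknown.

\emph{Each of (b) and (c) implies (d).} We use the Tarski--Seidenberg theorem
\cite{BCR}: sets defined by first-order formulas over the reals are
semialgebraic. For (b) the claim is immediate. Under (c), $\gamma>\gamma^*$
holds exactly when there are a controller realization of order at most $d$ and
a matrix $\mc X$ such that (F1) holds for the closed loop and $D_K$ and
$C_KA_K^mB_K$, $m<d$, lie in $\inc$. This is a first-order formula.

\emph{(d) implies (a).} Suppose (a) fails. We place the plant \eqref{eq:ex} on
three elements, labeled $1,2,3$, and give all other elements blocks of size
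zero.

If $\mc{P}$ is not a forest, choose incomparable $1,2$ with $1,2\prec3$. Take
$\epsilon>0$. For $i=1,2$, assign $x_i$, $u_i$, $w_i=d_i$, $y_i=x_i$ and
$z_i=\epsilon u_i$ to element $i$. Assign only $z_3=(e_1,e_2)$ to element 3.
This is a state-feedback plant, so it lies in the class for every $\mc S$.

Otherwise there is an element $3\notin\mc S$ with incomparable $1,2\succ3$.
Take $\epsilon=0$. For $i=1,2$, assign $x_i$, $u_i$, $y_i=x_i$ and $z_i=e_i$ to
element $i$. Assign only $w_3=(d_1,d_2)$ to element 3. All subsystems except 3
are state-measured, so this plant lies in the class.

In both cases the admissible controllers are those of Lemma~\ref{lem:lens}, and
the plant data are rational functions of the parameters. Infima and limits are
first-order definable. So (d) and Lemma~\ref{lem:lens} would make $\rho$
semialgebraic. Since
$\rho(\gamma)=\frac2\pi\sqrt{\gamma^2-1}\arccos(1/\gamma)$, the cosine would be
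semialgebraic on $(0,\pi/2)$. Then $\Delta(\theta,\cos\theta)=0$ for a nonzero
polynomial $\Delta$, first on this interval and then on $\mathbb R$ by
analyticity. For each $c\in[-1,1]$ the polynomial $\Delta(\cdot,c)$ would have
infinitely many roots. This forces $\Delta=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
Take $\mc S=P$ for (i) and $\mc S=\emptyset$ for (iii). For (ii), adjoining an
element downstream of all others gives a forest exactly when $\mc{P}$ is a
chain. If it does not, the adjoined element can serve as element 3 in the first
construction above, and can carry all of $z$. That construction has $C^TD=0$,
$D^TD=\epsilon^2I$ and $F$ of full column rank.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
Take \eqref{eq:ex} with $r=1$ and $\epsilon=0$. Lemma~\ref{lem:lens} gives the
stated value. Suppose that $\sec\theta$ is algebraic. Then so are $\tan\theta$,
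$e^{i\theta}$ and $\theta/\pi=1/(2\tan\theta)$. The Gelfond--Schneider theorem
\cite{Baker} implies that $e^{i\pi\beta}$ is transcendental for every
irrational algebraic $\beta$. So $\theta/\pi$ is rational, and hence so is
$\tan\theta$. Then $e^{2i\theta}=(1+i\tan\theta)/(1-i\tan\theta)$ is a root of
unity in $\mathbb Q(i)$, which forces $\theta=\pi/4$. This contradicts
$\theta\tan\theta=\pi/2$.

The infimum of the cost over controllers of degree at most $d$ is first-order
definable with rational coefficients. It is therefore algebraic, and so
strictly greater than $\gamma^*$, for every $d$.
\end{proof}

\section{Conclusions}
With state feedback, the $\mc{H}_2$ problem has a state-space solution on every
poset, while the $\mc{H}_\infty$ problem has one exactly on forests. There the
subproblems, the controller architecture and the degree bound of the $\mc{H}_2$
theory carry over, and separability is replaced by positivity of a M\"obius
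transform. The solution extends to output feedback when branching signals are
measured. On the remaining posets the problem is still convex, but it has no
finite algebraic characterization. A natural next question is the best
approximation factor that controllers of a given degree can guarantee on those
posets.

\end{document}
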